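# Hearing the shape of smooth plane domains with nonlocal perturbations of the Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_Ju=-\Delta u-J*u$ on $\mathbb R^2$, with $J$ real, radial and integrable. This operator commutes with all isometries, and for $J\ge0$ it describes Brownian motion with isotropic jumps. We show that for a residual set of kernels $J$, the Dirichlet eigenvalues of $P_J$ determine every bounded smooth plane domain up to congruence. One kernel serves for all domains, and no symmetry, convexity, analyticity or genericity of the domain is required. The kernel can be taken nonnegative and arbitrarily small, together with any finite number of its derivatives. The proof uses resolvent traces that concentrate on inscribed polygons, and separates their contributions by the location of their singularities in the spectral parameter.

*2020 Mathematics Subject Classification.* Primary: 35R30, 58J53. Secondary: 35P20, 47G20, 60G51.

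*Key words and phrases.* Inverse spectral problem; nonlocal operator; Lévy process; boundary layer; metric entropy.

## 1. Introduction

### 1.1 The inverse spectral problem

In this paper a *domain* is a bounded connected open set $\Omega\subset\mathbb R^2$ with $C^\infty$-boundary $\Gamma$; holes are allowed. For an operator $P$ on $\mathbb R^2$ commuting with all isometries, consider the eigenvalues $\lambda_1\le\lambda_2\le\dots$, repeated according to multiplicity, of
$$
Pu=\lambda u\ \text{ in }\Omega,\qquad u=0\ \text{ outside }\Omega. \tag{1.1}
$$
Kac's question [14] for $P$ is whether
$$
\lambda_j(\Omega)=\lambda_j(\Omega')\text{ for all }j\implies \Omega\text{ and }\Omega'\text{ are congruent}. \tag{1.2}
$$

For the *local* operator $P=-\Delta$, Gordon, Webb and Wolpert [8] showed that (1.2) fails for polygons. For smooth domains the question is open, cf. [5]. There are positive results for classes of analytic domains with a symmetry (Zelditch [22]) and for ellipses of small eccentricity (Hezari and Zelditch [11]). For general smooth domains, isospectral sets are known to be compact (Osgood, Phillips and Sarnak [20]).

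For *nonlocal* operators less is known. The eigenvalues of the fractional Laplacian determine area and perimeter (Bañuelos and Kulczycki [2]). On numerical grounds, Guo and Ming [10] conjectured that this operator distinguishes domains that are isospectral for $-\Delta$. To our knowledge, (1.2) has not been established on the class of all smooth domains for any $P$, local or nonlocal.

We shall show that (1.2) holds on this class when a generic radial convolution operator is added to the Laplacian.

### 1.2 On the operators $P_J$

For a real radial function $J\in L_1(\mathbb R^2)$, let
$$
P_Ju=-\Delta u-J*u. \tag{1.3}
$$
When $J\ge0$, addition of the constant $\int J$ turns $P_Ju$ into
$$
-\Delta u(x)+\int\big(u(x)-u(x+y)\big)J(y)\,dy ,
$$
which is minus the generator of an isotropic Lévy process.

The realization of (1.1) in $L_2(\Omega)$ is $P_{J,\Omega}=-\Delta_{\rm Dir}-K_J$, where $K_J$ has kernel $J(x-y)$ on $\Omega\times\Omega$. It is selfadjoint on $H^2(\Omega)\cap H^1_0(\Omega)$, with eigenvalues $\lambda_j(J,\Omega)$.

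**Definition 1.1.** The kernel $J$ is *determining* when (1.2) holds for $P_J$ and all pairs of domains.

For $N\in\mathbb N_0$, let $\mathcal X^N$ be the Banach space of real radial functions in the Sobolev space $W^{N,1}(\mathbb R^2)$, and let $\mathcal X^N_+$ be its closed cone of nonnegative functions.

### 1.3 Preview of results

**Theorem 1.2.** *Let $N\in\mathbb N_0$. In each of the spaces $\mathcal X^N$ and $\mathcal X^N_+$, the determining kernels contain a dense $G_\delta$-set.*

Multiplication by $t>0$ is a homeomorphism of $\mathcal X^N_+$, so Baire's theorem gives:

**Corollary 1.3.** *For each $N$ there is a $J\in\mathcal X^N_+$ such that, for every rational $t>0$, the Dirichlet eigenvalues of $P_{tJ}$ determine every domain up to congruence.*

Thus the genericity concerns the operator alone, and no domain is excepted. The theorem does not exhibit an explicit kernel, and it does not decide (1.2) for $-\Delta$ itself or for the fractional Laplacian.

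The proof has three parts. In Section 3 we take two noncongruent domains and construct a polygon inscribed in one of them, stationary for a weighted length $\sum\tau_i\ell_i$. Its data $(\ell_i,\tau_i)$ cannot be reproduced in the other domain, in any order.

In Section 4 we perturb the kernel by radial wave packets with radii $\ell_i$ and frequencies $\tau_i/h$. The polygon then contributes a term to a resolvent trace, with a double pole at $z=\tau_1^2$. Moving the polygon moves the pole, and terms with different poles cannot cancel. The number of independent tests obtained in this way grows like a positive power of $1/h$.

In Section 5 we conclude that a random perturbation fails to separate the pair only with exponentially small probability. The metric entropy of the class of smooth domains is so small that all pairs can then be handled at once.

### 1.4 Some references

A survey of the classical problem is given by Datchev and Hezari [6]; for deformation rigidity see De Simoi, Kaloshin and Wei [7]. For the Steklov spectrum, Hu, Shi and Tang [12] have found noncongruent isospectral domains that are analytic and strictly convex. Determination of general domains has been shown from richer data than eigenvalues: the heat semigroup up to order isomorphism (Arendt [1]), and the eigenvalues together with nonlinear interaction coefficients [4].

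The traces of $K_J^2$, for all radial $J$, give the distribution of distances in $\Omega$. This does not determine the domain in general (Mallows and Clark [17]); see O'Hara [19] for generic polygons.

Several of our tools have known origins. The boundary layer construction in Lemma 4.1 is that of Vishik and Lyusternik [21]. The conic in Lemma 3.1 is familiar from the rigidity theory of bipartite frameworks (Bolker and Roth [3]). The box argument in Proposition 5.2 is modelled on the theory of analytic rank (Gowers and Wolf [9], Lovett [16]). Comparing a probability with a covering number is the method of embedding theorems such as that of Hunt and Kaloshin [13].

## 2. Preliminaries

### 2.1 Eigenvalue estimates

The min-max principle and Weyl's law give
$$
|\lambda_j(J,\Omega)-\lambda_j(J',\Omega)|\le\|J-J'\|_{L_1},\qquad cj\le\lambda_j(0,\Omega)\le Cj . \tag{2.1}
$$
We compare spectra by means of
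$$
D_J(\Omega,\Omega')=\sup_{j\ge1}\,j^{-1}|\lambda_j(J,\Omega)-\lambda_j(J,\Omega')| .
$$
A domain is called *round* when it is a disc or an annulus between concentric circles.

**Lemma 2.1.** *Two round domains with $D_J(\Omega,\Omega')=0$ are congruent.*

*Proof.* By (2.1) and the classical heat trace expansion [18],
$$
\sum_je^{-t\lambda_j(J,\Omega)}=(1+O(t))\sum_je^{-t\lambda_j(0,\Omega)}=\frac{|\Omega|}{4\pi t}-\frac{|\Gamma|}{8\sqrt{\pi t}}+O(1)
$$
for $t\to0$. Area and perimeter determine the outer and inner radius, the latter being $0$ for a disc. ∎

### 2.2 The curved part of the boundary

We write $\gamma(s)$ for arclength parametrizations of $\Gamma$, $T$ for the unit tangent, $\nu$ for the interior normal and $\varkappa$ for the curvature. Let $\Gamma^c=\{\varkappa\ne0\}$, and let $\Sigma$ be its closure.

If a dense open subset of $\Gamma^c$ consists of concentric circular arcs, then $\Omega$ is round. Indeed, $(\varkappa^2)'=0$ then holds on all of $\Gamma$, so the components of $\Gamma$ are circles, and they have the same centre.

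**Lemma 2.2.** *Let $\Omega,\Omega'$ be noncongruent and not both round. After interchanging them if necessary, $\Omega$ is not round, and there are nonempty open sets $O_1,\dots,O_r\subset\Gamma^c$ such that any set $\mathcal F\subset\Gamma^c$ meeting all of them has these properties:*

$1^\circ$ *No isometry maps $\mathcal F$ into $\Sigma'$.*

$2^\circ$ *If an isometry $G$ maps $\mathcal F$ into $\Sigma$, then $G_*\nu(x)\cdot\nu(Gx)>0$ for $x\in\mathcal F$.*

*Proof.* We first check that $\Sigma=\Sigma'$ implies $\Omega=\Omega'$. A component of $\Gamma\setminus\Sigma$ is an open segment $]x,y[$ with $x,y\in\Sigma$. The set $\Sigma$ accumulates at $x$, but only from the direction opposite to $y-x$. Hence a component $]x,y'[$ of $\Gamma'\setminus\Sigma$ leaves $x$ along the same ray. Both $y$ and $y'$ are the first point of $\Sigma$ on the open ray, so $y=y'$. It follows that $\Gamma=\Gamma'$, and hence $\Omega=\Omega'$.

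An isometry of a compact set into itself is surjective. So if each of $\Sigma,\Sigma'$ could be mapped into the other by an isometry, the domains would be congruent. We may therefore name them so that no isometry maps $\Sigma$ into $\Sigma'$. If one domain is round, this holds with $\Omega$ as the other one, by the observation preceding the lemma.

Suppose that $1^\circ$ or $2^\circ$ fails for a sequence of sets that become dense in $\Sigma$. A subsequence of the corresponding isometries converges to an isometry $G$. In the first case $G\Sigma\subset\Sigma'$, which is excluded. In the second case $G\Sigma=\Sigma$, so $G$ preserves $\Omega$ and $\nu$, contradicting the continuity of $\nu$. Thus both properties hold for all $\varepsilon$-dense sets, for some $\varepsilon>0$. Take the $O_j$ as small neighborhoods of the points of a finite $\varepsilon/2$-dense subset of $\Gamma^c$. ∎

### 2.3 A consequence of Sard's theorem

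A smooth function is *flat* at a point when it vanishes there to infinite order.

**Lemma 2.3.** *Let $\Lambda,\mathcal Y$ be smooth manifolds and let $E\colon\Lambda\times\mathcal Y\to\mathbb R^n$ be smooth. Almost every $p\in\Lambda$ has the following property: whenever $E(p,y_0)=0$, there is a smooth map $y(\cdot)$ near $p$ with $y(p)=y_0$, such that $E(\cdot,y(\cdot))$ is flat at $p$.*

*Proof.* On a submanifold $\mathcal M\subset\Lambda\times\mathcal Y$, the zeros at which $E|_{\mathcal M}$ is not flat lie in countably many hypersurfaces. In charts, these are the sets $\{\partial^\beta E_l=0,\ d\partial^\beta E_l\ne0\}$. Descending in dimension, we get countably many submanifolds $\mathcal M_j$ such that every zero of $E$ is a flat zero of some $E|_{\mathcal M_j}$. By Sard's theorem, almost every $p$ is a regular value of all the projections $\mathcal M_j\to\Lambda$. A local section through $(p,y_0)$ then gives $y(\cdot)$. ∎

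## 3. Analysis of stationary polygons

In Sections 3 and 4, $\Omega$, $\Omega'$ and $O_1,\dots,O_r$ are as in Lemma 2.2.

### 3.1 Construction of a polygon

A pair of distinct points $x,y\in\Gamma^c$ is an *admissible chord* if $y-x$ is normal to $\Gamma$ at neither end. The chord need not lie in $\overline\Omega$. Admissible chords are open and dense in $\Gamma^c\times\Gamma^c$, since no line contains an arc of $\Gamma^c$. For such chords set
$$
\rho(x,y)=\frac{(y-x)\cdot T(y)}{(y-x)\cdot T(x)},\qquad H=\log|\rho| .
$$
Then $\rho(y,x)=\rho(x,y)^{-1}$. We call the chord *twisted* if $\partial_1\partial_2H(x,y)\ne0$, with derivatives taken in arclength.

**Lemma 3.1.** *The set $\Gamma^*$ of endpoints of twisted chords is open and dense in $\Gamma^c$.*

*Proof.* Openness is clear. Suppose that all chords between two arcs $I,I'\subset\Gamma^c$ are admissible and untwisted. We show that the arcs lie on concentric circles.

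On $I\times I'$, $\rho$ is a function of $x$ divided by a function of $y$. So there are nonvanishing tangent fields $V$ on $I$ and $W$ on $I'$ with
$$
(x-y)\cdot(V(x)-W(y))=0 . \tag{3.1}
$$
Subtracting the equations for three noncollinear points $y$, we find that $V(x)=Bx+b$ is affine. Likewise $W(y)=B'y+b'$. The mixed derivative of (3.1) gives $B'=-B^{\mathsf T}$. Then (3.1) reads $Q(x)=Q(y)$, where
$$
Q(x)=x\cdot Bx+(b-b')\cdot x,\qquad\nabla Q=V-W .
$$
If $Q$ were nonconstant, both arcs would lie on one level set of $Q$. This would be a nondegenerate conic, since the arcs are curved. The polynomials $V\cdot\nabla Q$ and $W\cdot\nabla Q$ each vanish on an arc of it, hence on all of it. Then $\nabla Q=0$ on the conic, which is impossible. So $V=W$ and $B$ is skew. As the arcs are curved, $B\ne0$, and they lie on circles around the zero of $V$.

If $\Gamma^*$ missed an open subset of $\Gamma^c$, that subset would contain a circular arc, and every open subset of $\Gamma^c$ would contain an arc concentric with it. Then $\Omega$ would be round. ∎

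A *polygon* is a sequence $x=(x_i)_{i\in\mathbb Z/k}$, $x_i=\gamma(s_i)$, whose sides $(x_i,x_{i+1})$ are admissible chords. Nonconsecutive vertices may coincide. Put
$$
\ell_i=|x_{i+1}-x_i|,\qquad e_i=\frac{x_{i+1}-x_i}{\ell_i},\qquad g_i=\partial_2H(x_{i-1},x_i)+\partial_1H(x_i,x_{i+1}),
$$
and write $T_i,\nu_i$ for the tangent and normal at $x_i$. The *multiplier* of the polygon is $\prod_i\rho(x_i,x_{i+1})$. Its logarithmic differential is $\sum g_i\,ds_i$.

**Proposition 3.2.** *There is a polygon with an odd number $k\ge7$ of vertices, meeting every $O_j$, with multiplier $1$, with all $g_i\neq0$, and with*
$$
(e_1\cdot\nu_1)(e_1\cdot\nu_2)<0 . \tag{3.2}
$$

*Proof.* Choose $x\in\Gamma^*$ and $z_j\in O_j\cap\Gamma^*$ with all $(x,z_j)$ admissible. Choose a twisted chord $(x,y)$, and then $w$ near $x$ such that $(w,y)$ is twisted and $\partial_2H(w,y)\ne\partial_2H(x,y)$. The multiplier of $(x,y,w,y')$ takes all values near $1$ as $y'$ varies near $y$.

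A sufficiently small triangle $(x,x',x'')$ in $\Gamma^*$ has multiplier near $1$, and its side $(x,x')$ satisfies (3.2). For a suitable $y'$, the heptagon $(x,x',x'',x,y,w,y')$ therefore has multiplier $1$, and $g\ne0$ at the vertex $y$.

Replacing a vertex $v$ by a detour $v,v^*,v$ changes neither the multiplier nor the parity of the number of vertices. Insert the detours $x,z_j,x$. Then insert a detour along a twisted chord at each vertex that has no twisted side. Finally, traverse the resulting polygon three times. Now every vertex has a twisted side, and there are three vertices with $g\neq0$, at least seven steps apart.

If some $g_i$ vanishes, move the neighbor of $x_i$ on a twisted side slightly, so that $g_i\ne0$. Restore the multiplier to $1$ by moving a vertex $x_j$ with $g_j\ne0$ and $j\notin\{i-1,i,i+1\}$. Small moves preserve all the open conditions already obtained, so finitely many steps suffice. We number the vertices so that the first side comes from $(x,x')$. ∎

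### 3.2 The manifold of stationary polygons

For weights $\tau\in(\mathbb R\setminus0)^k$, the function $\Phi=\sum\tau_i\ell_i$ is stationary on $\Gamma^k$ when
$$
\tau_{i-1}\,e_{i-1}\cdot T_i=\tau_i\,e_i\cdot T_i\quad\text{for all }i. \tag{3.3}
$$
Denote the common value by $\xi_i$. Then $\xi_{i+1}=\rho(x_i,x_{i+1})\xi_i$, and such weights exist exactly when the multiplier is $1$.

Near the polygon of Proposition 3.2, the $k$ equations (3.3) have independent differentials: $k-1$ of them determine the ratios of the weights, and the remaining condition is that the multiplier equals $1$. Let $\Lambda$ be a piece of the resulting $k$-dimensional manifold of pairs $p=(x,\tau)$, so small that its polygons retain the properties in Proposition 3.2.

On $\Lambda$, set $\alpha_i=\xi_i\,ds_i$, $\sigma_i=d\alpha_i$ and $\omega_i=d\tau_i\wedge d\ell_i$. Then
$$
\tau_i\,d\ell_i=\alpha_{i+1}-\alpha_i,\qquad\omega_i=\sigma_{i+1}-\sigma_i . \tag{3.4}
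$$
The forms
$$
u_i=\frac{d\xi_i}{\xi_i}+\partial_1H(x_i,x_{i+1})\,ds_i=\frac{d\xi_{i+1}}{\xi_{i+1}}-\partial_2H(x_i,x_{i+1})\,ds_{i+1}
$$
satisfy $u_i-u_{i-1}=g_i\,ds_i$. Their span contains all $ds_i$ and $d\xi_i$, so they form a basis of $T^*\Lambda$. With $\theta_i=\xi_i/g_i\ne0$,
$$
\sigma_i=\theta_i\,u_{i-1}\wedge u_i,\qquad \omega_i=u_i\wedge(\theta_iu_{i-1}+\theta_{i+1}u_{i+1}). \tag{3.5}
$$

Call two indices *apart* when they are neither equal nor adjacent in $\mathbb Z/k$. By (3.5), $\sigma_i\wedge\sigma_j=0$ unless $i,j$ are apart. Since $k\ge7$, the products of at most three $\sigma_i$ with pairwise apart indices are linearly independent.

In particular, $\omega_i\wedge\omega_j\ne0$ for $i\ne j$, and $\omega_1\wedge\sigma_j\ne0$ for $j\ne1,2$. Hence $d\tau_i\wedge d\tau_j\ne0$, resp. $d\tau_1\wedge d\xi_j\ne0$, for these indices. For almost every $p\in\Lambda$ we thus have
$$
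\tau_i^2\ne\tau_j^2\ \text{ for }i\ne j,\qquad\tau_1^2\ne\xi_j^2\ \text{ for all }j, \tag{3.6}
$$
where the cases $j=1,2$ of the last condition follow from (3.2).

The next lemma shows that data taken from different polygons along a suitable curve do not fit together.

**Lemma 3.3.** *Through any $p\in\Lambda$ there is a curve $(x(t),\tau(t))$ in $\Lambda$, with all $\dot\tau_i(0)\ne0$, having the following property. Let $l_i(t)=\ell_i(x(t))$, and for $\mathbf t=(t_1,\dots,t_k)$ let*
$$
E(x,\mathbf t)=\Big(\big(\ell_i(x)-l_i(t_i)\big)_i,\ \nabla_s\sum_i\tau_i(t_i)\ell_i(x)\Big).
$$
*Then for $x\in\Gamma^k$ near $x(0)$ and $\mathbf t$ near $0$,*
$$
|E(x,\mathbf t)|\ge c\big(|x-x(t_1)|+\max_i|t_i-t_1|\big). \tag{3.7}
$$

*Proof.* Choose $v\in T_p\Lambda$ such that all $v_i=u_i(v)$ and all $d\tau_i(v)$ are nonzero, and $\sum(\theta_iv_{i-1}v_i)^{-1}\ne0$. Take any curve with tangent $v$. Since $E(x(t),t,\dots,t)=0$, it suffices to show that the kernel of $dE$ at $(x(0),0)$ is spanned by the tangent of this zero curve.

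Let $(\dot x,\dot{\mathbf t})$ be in the kernel. Then $v'=(\dot x,(\dot t_i\,d\tau_i(v))_i)$ belongs to $T_p\Lambda$, and $v'-\dot t_iv$ is annihilated by $d\ell_i$ and $d\tau_i$. By (3.5) it is annihilated by $u_i$ and by $\theta_iu_{i-1}+\theta_{i+1}u_{i+1}$. So $u_i(v')=\dot t_iv_i$, and
$$
\theta_iv_{i-1}v_i(\dot t_i-\dot t_{i-1})=\theta_{i+1}v_iv_{i+1}(\dot t_{i+1}-\dot t_i).
$$
As $\sum(\dot t_i-\dot t_{i-1})=0$, the choice of $v$ forces this common value to be $0$. Thus all $\dot t_i$ are equal, and $v'=\dot t_1v$. ∎

### 3.3 Recovery of the polygon from its data

Let $\tilde\Gamma$ be $\Gamma$ or $\Gamma'$. A *chain matching* $p=(x,\tau)\in\Lambda$ consists of points $y_1,\dots,y_{m+1}\in\tilde\Gamma$ with $1\le m\le k$, distinct labels $\pi(1),\dots,\pi(m)\in\mathbb Z/k$, and signs $\varsigma_j=\pm1$, such that
$$
|y_{j+1}-y_j|=\ell_{\pi(j)}(x)\ \text{ for all }j,\qquad \sum_{j=1}^m\varsigma_j\tau_{\pi(j)}|y_{j+1}-y_j|\ \text{ is stationary}. \tag{3.8}
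$$
For an *open* chain, stationarity is meant on $\tilde\Gamma^{m+1}$. For a *closed* chain, $y_{m+1}=y_1$ and stationarity is meant under this constraint.

**Theorem 3.4.** *For almost every $p\in\Lambda$, every chain matching $p$ is closed, has $m=k$, and has all signs equal. After a cyclic renumbering and possibly a reversal, $\pi$ is the identity and $y_i=Gx_i$ for an isometry $G$. Moreover, $G\Gamma$ and $\tilde\Gamma$ have contact of infinite order at each $y_i$.*

*Proof.* Apply Lemma 2.3 to the finitely many systems (3.8). For almost every $p$, any matching chain extends to a smooth family over a neighborhood of $p$ that satisfies (3.8) modulo terms flat at $p$. We write $\equiv$ for equality modulo such terms. As in (3.4),
$$
\varsigma_j\tau_{\pi(j)}\,d\ell_{\pi(j)}\equiv\beta_{j+1}-\beta_j,\qquad\beta_j=\tilde\xi_j\,d\tilde s_j , \tag{3.9}
$$
where $\tilde s_j$ is the arclength coordinate of $y_j$ and $\tilde\xi_j$ is smooth. Here $\beta_{m+1}=\beta_1$, and this form is $0$ for an open chain.

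*The labels and signs.* Differentiating and summing (3.9) gives $\sum\varsigma_j\omega_{\pi(j)}=0$ at $p$. Since the $\sigma_i$ are independent, the only relations among the $\omega_i$ are the multiples of $\sum\omega_i=0$. Thus $m=k$ and the signs agree. We may take them to be $+1$, and we read $j$ modulo $k$.

*The order.* Let $I=\{\pi(j),\pi(j+1),\pi(j+2)\}$. At $p$,
$$
\sum_i\big(1_I(i-1)-1_I(i)\big)\sigma_i=\sum_{i\in I}\omega_i=d\beta_{j+3}-d\beta_j .
$$
The cube of this form vanishes, since each $d\beta_j$ is decomposable. Hence no three pairwise apart indices have nonzero coefficients on the left.

This forces $I$ to consist of three consecutive indices. Indeed, if the elements of $I$ are pairwise apart, they form a forbidden triple themselves. If $I=\{i,i+1,n\}$ with $n$ apart from $i$ and $i+1$, then $\{i,i+2,n\}$ or $\{i,i+2,n+1\}$ is one.

Now $\pi(j)$ and $\pi(j+1)$ lie in two different consecutive triples, so they are adjacent. After renumbering, where a reversal changes the sign of the $\beta_j$, we can assume that $\pi$ is the identity.

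*The forms.* By (3.4) and (3.9), $\beta_i\equiv\alpha_i+\zeta$ with $\zeta$ independent of $i$. From $(d\beta_i)^2=0$ we get $2\sigma_i\wedge d\zeta+(d\zeta)^2\equiv0$. Hence $\sigma\wedge d\zeta\equiv0$ for $\sigma=\sigma_1+\sigma_3-2\sigma_5$.

This form has rank $6$, and exterior multiplication by a $2$-form of rank $6$ is injective on $1$-forms and on $2$-forms. So $d\zeta\equiv0$. Next, $\beta_i\wedge d\beta_i=0$ gives $\zeta\wedge\sigma_i\equiv0$ for all $i$, whence $\zeta\equiv0$. Thus
$$
\tilde\xi_i\,d\tilde s_i\equiv\xi_i\,ds_i .
$$
No $\beta_i$ vanishes at $p$, so the chain is closed. Moreover, the Taylor series of $y_i$ at $p$ is a series in $s_i$ alone.

*The isometry.* The differentials $ds_i$ and $ds_{i+1}$ are independent on $\Lambda$. We therefore have identities of formal series in two variables,
$$
|y_i(s_i)-y_{i+1}(s_{i+1})|^2=|x_i(s_i)-x_{i+1}(s_{i+1})|^2 . \tag{3.10}
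$$
Their mixed derivatives give
$$
\dot y_i(s_i)\cdot\dot y_{i+1}(s_{i+1})=\dot x_i(s_i)\cdot\dot x_{i+1}(s_{i+1}). \tag{3.11}
$$
Since $x_i\in\Gamma^c$, there is a unique matrix $L_i$ taking $(\dot x_i,\ddot x_i)$ to $(\dot y_i,\ddot y_i)$ at $p$. By (3.11), $L_i^{\mathsf T}L_{i+1}=1$, so $L_{i+2}=L_i$. As $k$ is odd, all $L_i$ equal one orthogonal matrix $L$.

Then (3.11) gives $\dot y_i=L\dot x_i$ as series, so $y_i=L(x_i+v_i)$ with constant vectors $v_i$. Inserting this in (3.10) and differentiating in $s_i$, we find $(v_i-v_{i+1})\cdot\dot x_i(s_i)=0$. Hence all $v_i$ are equal, and $y_i=Gx_i$ as series. ∎

## 4. The asymptotics of resolvent traces

Fix $p\in\Lambda$ satisfying (3.6) and the conclusion of Theorem 3.4, and fix a curve through $p$ as in Lemma 3.3.

By Lemma 2.2 $1^\circ$, no chain on $\Gamma'$ matches $p$. The matching chains on $\Gamma$ will be called *copies*. They are isolated by (3.7), hence finite in number. By Lemma 2.2 $2^\circ$, their isometries preserve the interior normals at the vertices.

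Let $h>0$ be small and let $\delta=h^\eta$, where $\eta\in\,]0,\frac18]$ will be chosen later. The spectral parameter satisfies
$$
|z|\le\tau_1(0)^2+1,\qquad\operatorname{Im}z\ge\delta/2 .
$$
Square roots are taken with positive imaginary part. Fix $\chi\in C_0^\infty(]-2,2[)$, real and equal to $1$ on $[-1,1]$, and define the radial wave packets
$$
w_{l,\tau}(x)=2\cos(\tau|x|/h)\,f(|x|-l),\qquad f(r)=\chi(h^{-1/4}r)\,e^{-r^2/2h}.
$$
We consider real radial background kernels $J_0\in C_0^\infty(\mathbb R^2)$ with
$$
\|J_0\|_{C^q}\le\log(1/h), \tag{4.1}
$$
and all estimates will be uniform in such $J_0$ and in $z$. On either domain, let
$$
R_0=(-h^2\Delta_{\rm Dir}-z)^{-1},\qquad R=(-h^2\Delta_{\rm Dir}-h^2K_{J_0}-z)^{-1}.
$$

### 4.1 The resolvent applied to a wave packet

Near the boundary we write $x=\gamma(s)+d\,\nu(s)$ and $d=hY$.

**Lemma 4.1.** *Let $K$ have kernel $e^{\mathrm i\varphi/h}f(|x-y|-l)$, where $\varphi=\tau|x-y|$ and $(l,\tau)$ varies in a compact subset of $\mathbb R_+\times\mathbb R$. For each $n$, $R_0K$ has kernel $e^{\mathrm i\varphi/h}\mathcal A(x,y)$ modulo $O(h^n)$ in Hilbert–Schmidt norm, where $\mathcal A$ has the following properties.*

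$1^\circ$ *It vanishes for $\big||x-y|-l\big|>3h^{1/4}$, and for all $m$,*
$$
|\partial^\beta\mathcal A|\le C\delta^{-1}h^{-|\beta|/2}\big(1+h^{-1/2}\big||x-y|-l\big|\big)^{-m}. \tag{4.2}
$$
*This holds for all derivatives in $(s,y)$ near the boundary, and for all derivatives in $(x,y)$ where $x$ has distance at least $h\delta^{-2}$ from the boundary.*

$2^\circ$ *With $a=\partial_d\varphi$ and $\mu=(z-(\partial_s\varphi)^2)^{1/2}$ evaluated at $d=0$, one has for $Y\le2\delta^{-2}$*
$$
\mathcal A=f(|\gamma(s)-y|-l)\,\frac{1-e^{\mathrm i(\mu-a)Y}}{\tau^2-z}+O(h^{1/2}\delta^{-3}). \tag{4.3}
$$

*If $q$ is large in terms of $n$, then $h^2R_0K_{J_0}$ likewise has, modulo $O(h^n)$, a kernel satisfying (4.2) with $m=0$ and $|\beta|\le n$.*

*Proof.* Regard $y$ as a parameter. We have
$$
e^{-\mathrm i\varphi/h}(-h^2\Delta-z)e^{\mathrm i\varphi/h}=\tau^2-z-Q,\qquad Q=\mathrm ih(2\nabla\varphi\cdot\nabla+\Delta\varphi)+h^2\Delta .
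$$
On functions with estimates of type (4.2), $Q$ gains a factor $h^{1/2}$. So a sufficiently long sum
$$
\mathcal A'=\sum_{j\ge0}(\tau^2-z)^{-j-1}Q^j\big[f(|x-y|-l)\big]
$$
solves the differential equation to any prescribed order in $h$.

It remains to correct the boundary value. Let $\psi=\varphi|_{d=0}$. Since $\mu$ is bounded and $\operatorname{Im}\mu^2\ge\delta/2$, we have $\operatorname{Im}\mu\ge c\delta$ and $|\partial^\beta\mu|\le C|\mu|\delta^{-|\beta|}$. In the coordinates $(s,Y)$,
$$
-h^2\Delta=-\partial_Y^2+\frac{h\varkappa}{1-h\varkappa Y}\partial_Y-\Big(\frac{h}{1-h\varkappa Y}\partial_s\Big)^2 .
$$
Replace the coefficients by Taylor polynomials in $hY$ of high degree. Conjugation by $e^{\mathrm i\psi/h+\mathrm i\mu Y}$ then turns $-h^2\Delta-z$ into $Q_0+Q_1$, with $Q_0=-\partial_Y^2-2\mathrm i\mu\partial_Y$.

Let $\mathcal P$ be the class of polynomials in $\delta Y$ whose coefficients, as functions of $(s,y)$, satisfy (4.2) at $d=0$. Every term of $Q_1$ contains one of the factors $h$, $hY$, $h\mu_sY$, $h\partial_s$, so $Q_1\mathcal P\subset h^{1/2}\mathcal P$. For $\Pi\in\mathcal P$, the equation $Q_0\Pi'=\Pi$ has a unique polynomial solution vanishing at $Y=0$. It lies in $\delta^{-2}\mathcal P$, because $\delta/\mu$ is bounded.

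Start with $\Pi_0=\mathcal A'|_{d=0}$ and solve $Q_0\Pi_{j+1}=-Q_1\Pi_j$ successively in this way. Each step gains $h^{1/2}\delta^{-2}\le h^{1/4}$. With a sufficiently long sum, set
$$
\mathcal A=\mathcal A'-\chi(2\delta^2Y)\,e^{\mathrm i\mu Y+\mathrm i(\psi-\varphi)/h}\sum_{j\ge0}\Pi_j .
$$
The exponential is $O(e^{-c\delta Y})$. It therefore absorbs powers of $\delta Y$, and the cutoff causes an error $O(h^\infty)$. Each $(s,y)$-derivative of the exponential costs at most $C\delta^{-3}\le Ch^{-1/2}$. This gives (4.2). Formula (4.3) follows by keeping the leading terms and using $(\varphi-\psi)/h=aY+O(hY^2)$.

The function $e^{\mathrm i\varphi/h}\mathcal A(\cdot,y)$ vanishes on the boundary and solves the equation up to $O(h^{n+1})$. Since $\|R_0\|\le2/\delta$, the remainder is $O(h^n)$.

For $J_0(x-y)$, the same construction applies with $\varphi=0$, and it uses only finitely many derivatives of $J_0$. The factor $h^2$ absorbs the logarithm in (4.1). ∎

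### 4.2 The contribution of the polygon

Let
$$
\mathcal T=\{m\delta^{1/2}\mid m=1,\dots,M\},\qquad M=\lfloor\delta^{-1/4}\rfloor .
$$
For $\mathbf t\in\mathcal T^k$, let $K_i$ be the operator with kernel $w_{l,\tau}(x-y)$, where $(l,\tau)$ is any point within distance $h^2$ of $(l_i(t_i),\tau_i(t_i))$. Summing over all permutations $\pi$, define
$$
S_\Omega(z)=\sum_\pi\operatorname{Tr}\big(RK_{\pi(1)}\cdots RK_{\pi(k)}\big), \tag{4.4}
$$
and similarly $S_{\Omega'}(z)$. Along the curve, put
$$
a_i=-\tau_i\,e_i\cdot\nu_i,\qquad b_i=\tau_{i-1}\,e_{i-1}\cdot\nu_i,\qquad\mu_i=(z-\xi_i^2)^{1/2}.
$$
Then
$$
\mu_i^2-a_i^2=z-\tau_i^2,\qquad\mu_i^2-b_i^2=z-\tau_{i-1}^2, \tag{4.5}
$$
so $a_i+b_i\ne0$ by (3.6).

**Theorem 4.2.** *Let $q$ be sufficiently large. Then $S_{\Omega'}=O(h^{2k})$, and $S_\Omega=O(h^{2k})$ unless all $t_i$ are equal. If they all equal $t$, then*
$$
S_\Omega(z)=h^{3k/2}\big(F_t(z)+O(h^{1/2}\delta^{-C_0})\big),\qquad F_t(z)=\sum_\pm\frac{c_t^\pm}{\prod_i(\mu_i\pm a_i)(\mu_i\pm b_i)} . \tag{4.6}
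$$
*Here $C_0$ depends only on $k$. The numbers $c^\pm_t$ are independent of $z$ and $J_0$, and $c\le|c_t^\pm|\le C$.*

*Proof.* Insert
$$
R=\sum_{j<3k}(h^2R_0K_{J_0})^jR_0+O(h^{3k}\delta^{-1}),
$$
split each cosine into exponentials, and apply Lemma 4.1. Modulo $O(h^{2k})$, (4.4) becomes a finite sum of integrals over cyclic sequences of points in the domain. In each of them, $k$ sides carry the labels $1,\dots,k$ and contribute $\pm\tau_i$ times their length to the phase. Any other sides come from $J_0$ and contribute no phase.

*Reduction to the copies.* Consider a cyclic sequence in the closed domain. If a labelled side has length different from $l_i(0)$, the integrand vanishes nearby for small $h$.

Suppose next that the limiting phase, with weights $\tau_i(0)$, has a nonzero derivative at an interior vertex, or a nonzero tangential derivative at a boundary vertex. Integration by parts in that direction produces no boundary terms, and by (4.2) it gains $h^{1/2}$ at each step. So a neighborhood of the sequence contributes $O(h^{2k})$.

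In the remaining case, all endpoints of labelled sides lie on the boundary, since the $|\tau_i(0)|$ are distinct and nonzero. The labelled sides then form a closed matching chain or, if a $J_0$-side is present, a collection of open matching chains. By Theorem 3.4 and compactness, only arbitrarily small fixed neighborhoods of the copies contribute. In particular $S_{\Omega'}=O(h^{2k})$.

*Localization near a copy.* Consider a copy with signs $+$, not reversed. Number its vertices as in Theorem 3.4, and use coordinates $(s_i,d_i)$, with arclength matched to that near $x_i(0)$ by the isometry. Let $\Phi$ be the phase.

At the copy, $\partial_{d_i}\Phi$ tends to $a_i+b_i\ne0$ as $h\to0$. We can therefore insert the cutoffs $\chi(\delta^2d_i/h)$. On the complement, each integration by parts in $d_i$ gains $\delta^2$, so the error is $O(h^\infty)$.

Let $\tilde E(s,\mathbf t)$ be the function in Lemma 3.3, formed with the arcs of the copy. Where $|\tilde E|\ge h^{1/2}/\delta$, either its length part or $\nabla_s\Phi$ has size at least $ch^{1/2}/\delta$. In the first case the amplitude is $O(h^\infty)$ by (4.2). In the second, each integration by parts along $\nabla_s\Phi$ gains $\delta$. The cutoffs separating these regions have derivatives costing $O(\delta h^{-1/2})$. So we can also insert $\chi(\delta h^{-1/2}|\tilde E|)$.

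The difference $\tilde E-E$ is flat in $s$ at $s(0)$. Since $|t_i|\le\delta^{1/4}$, (3.7) shows first that $|s-s(0)|=O(\delta^{1/4})$ on the remaining support. There, the arcs of the copy can be replaced by the original arcs with error $O(h^\infty)$. A second application of (3.7) gives
$$
|s-s(t_1)|+\max_i|t_i-t_1|\le Ch^{1/2}/\delta .
$$
Distinct points of $\mathcal T$ differ by at least $\delta^{1/2}\gg h^{1/2}/\delta$. So the support is empty unless all $t_i$ equal one number $t$.

*Evaluation.* Put $s=s(t)+h^{1/2}X$ and $d_i=hY_i$. Then $|X|\le C/\delta$ and $Y_i\le2\delta^{-2}$, and the change of variables gives the factor $h^{3k/2}$. Let $\Phi_t$ and $\mathcal H$ be the value and the $s$-Hessian of $\sum\tau_i(t)\ell_i$ at $x(t)$, and let $B$ be the Jacobian matrix of $(\ell_i)$ there. By Taylor expansion and (4.3), the integrand equals
$$
e^{\mathrm i\Phi_t/h}\,\chi\big(\delta|(BX,\mathcal HX)|\big)\,e^{\frac{\mathrm i}2X\cdot\mathcal HX-\frac12|BX|^2}\prod_i\chi(\delta^2Y_i)\frac{e^{\mathrm i(a_i+b_i)Y_i}-e^{\mathrm i(\mu_i+b_i)Y_i}}{\tau_i^2-z},
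$$
up to an error with integral $O(h^{1/2}\delta^{-C_0})$, where $C_0$ depends only on $k$.

By (3.7), $\ker B\cap\ker\mathcal H=\{0\}$, so $B^{\mathsf T}B-\mathrm i\mathcal H$ is invertible. Modulo $O(h^\infty)$, the $X$-integral is then the nonzero Gaussian integral $(2\pi)^{k/2}\det(B^{\mathsf T}B-\mathrm i\mathcal H)^{-1/2}$. By (4.5), the $Y_i$-integral is, modulo $O(h^\infty)$,
$$
\frac1{\tau_i^2-z}\Big(\frac{\mathrm i}{a_i+b_i}-\frac{\mathrm i}{\mu_i+b_i}\Big)=\frac{-\mathrm i}{(a_i+b_i)(\mu_i+a_i)(\mu_i+b_i)} .
$$

A reversal interchanges the roles of $a_i$ and $b_i$, which leaves this expression unchanged. Since the copies preserve interior normals, all copies with signs $+$ give the same leading term, and there is at least one of them. For signs $-$, the quantities $\Phi_t,\mathcal H,a_i,b_i$ change sign. Summation gives (4.6). ∎

### 4.3 Separation by singularities

**Lemma 4.3.** *Let $z_t=\tau_1(t)^2+\mathrm i\delta$. For small $h$ and distinct $t,t'\in\mathcal T$,*
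$$
|F_t''(z_t)|\ge c\delta^{-4},\qquad|F_{t'}''(z_t)|\le C\delta^{-2}.
$$

*Proof.* By (3.6), the $\mu_i$ continue holomorphically from the upper half-plane to a fixed disc around $\tau_1(0)^2$. By (4.5), if the disc is small, the only factors in (4.6) that can vanish in it are $\mu_1\pm a_1$ and $\mu_2\pm b_2$, and only at $z=\tau_1(t)^2$.

At that point $\mu_1=|a_1|$ and $\mu_2=|b_2|$, and $a_1b_2>0$ by (3.2). Thus one of the two terms of $F_t$ has a double pole and the other is holomorphic. Hence
$$
F_t(z)=(z-\tau_1(t)^2)^{-2}\,\tilde F_t(z),
$$
with $\tilde F_t$ holomorphic and uniformly bounded in the disc, and $|\tilde F_t(\tau_1(t)^2)|\ge c$. Finally, $\dot\tau_1(0)\ne0$ gives $|\tau_1(t)^2-\tau_1(t')^2|\ge c\delta^{1/2}$. Both estimates follow. ∎

## 5. The determination of smooth domains by their eigenvalues

### 5.1 One pair of domains

For $q\in\mathbb N$, let $\mathcal G$ be the set of points of $h^2\mathbb Z^2$ in $[q^{-1},q]\times[-q,q]$. With independent, uniformly distributed signs $\varsigma_{l,\tau}=\pm1$, set
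$$
J_\varsigma=J_0+h^q\sum_{(l,\tau)\in\mathcal G}\varsigma_{l,\tau}\,w_{l,\tau}.
$$
For fixed $q$ and small $h$, the sum is smooth and supported in $\{|x|\le q+1\}$, and for each $n$,
$$
\|J_\varsigma-J_0\|_{C^n}=O(h^{q-4-n}). \tag{5.1}
$$

**Definition 5.1.** A pair of domains is *$(q,h)$-separated* if, for all $J_0$ satisfying (4.1),
$$
\mathbb P\big(D_{J_\varsigma}(\Omega,\Omega')\le h^{q^2}\big)\le\exp(-h^{-1/q}).
$$

**Proposition 5.2.** *Let $\Omega,\Omega'$ be noncongruent and not both round. For every sufficiently large $q$, the pair is $(q,h)$-separated for all sufficiently small $h$.*

*Proof.* We use the constructions of Sections 3 and 4, with $\eta$ so small that $M^kh^{1/2}\delta^{-C_0-2}\le1$. Take $q\ge3k$ with $q>4/\eta$, so large that Theorem 4.2 applies and all $(l_i(0),\tau_i(0))$ are interior points of $[q^{-1},q]\times[-q,q]$. Define
$$
\Theta(J,z)=\operatorname{Tr}(h^2P_{J,\Omega}-z)^{-2}-\operatorname{Tr}(h^2P_{J,\Omega'}-z)^{-2}.
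$$
For $J=J_\varsigma$, the eigenvalues satisfy $\lambda_j\ge cj-C\log(1/h)$. The mean value theorem therefore gives
$$
|\Theta(J,z)|\le Ch^2D_J\Big(\sum_{j\le Ch^{-2}}j\delta^{-3}+\sum_{j>Ch^{-2}}j(h^2j)^{-3}\Big)\le Ch^{-3}D_J . \tag{5.2}
$$

By the resolvent expansion and cyclicity of the trace, the mixed $k$-th derivative of $\Theta$ at $J_0$, in the directions of the packets defining $K_1,\dots,K_k$, equals
$$
k^{-1}h^{2k}\,\partial_z^2(S_\Omega-S_{\Omega'}). \tag{5.3}
$$
If $J_0$ is replaced by a kernel in the convex hull of the $J_\varsigma$, then $S_\Omega$ and $S_{\Omega'}$ change by $O(h^{q-2}\delta^{-k-1})=O(h^{2k})$. This follows from (5.1) and the resolvent identity, since the $K_i$ have bounded Hilbert–Schmidt norms.

For $i=1,\dots,k$ and $t\in\mathcal T$, choose a point of $\mathcal G$ nearest to $(l_i(t),\tau_i(t))$. These $kM$ points are distinct, because the $\tau_i(0)$ are distinct and $\dot\tau_i(0)\ne0$. Fix the signs at all other points of $\mathcal G$. The remaining signs form $k$ blocks $\varsigma_i\in\{\pm1\}^{\mathcal T}$. Let $Z$ be the set of $(\varsigma_1,\dots,\varsigma_k)$ for which $D_{J_\varsigma}\le h^{q^2}$.

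Suppose that a box $\prod_i\{\varsigma_i^0,\varsigma_i^1\}$ is contained in $Z$, and put
$$
m_t=\prod_i\big(\varsigma^1_i(t)-\varsigma^0_i(t)\big)\in\{0,\pm2^k\}.
$$
By (5.2), the alternating sum of $\Theta$ over the $2^k$ corners is $O(h^{q^2-3})$. This sum is also the integral of a mixed $k$-th derivative over $[0,1]^k$. Apply (5.3), Theorem 4.2, and Cauchy's estimate on the disc of radius $\delta/2$ around $z_t$. At $z=z_t$ the sum is then seen to equal
$$
k^{-1}h^{qk+7k/2}\Big(\sum_{t'\in\mathcal T}m_{t'}F''_{t'}(z_t)+O(1)\Big).
$$
If $m_t\ne0$, Lemma 4.3 bounds the modulus of the bracket from below by $c\delta^{-4}-CM\delta^{-2}-C\ge1$. This is impossible for small $h$, since $q^2-3>qk+7k/2$. Hence $m_t=0$ for every $t\in\mathcal T$.

For a uniformly random box, all $m_t$ vanish with probability $(1-2^{-k})^M$. On the other hand, $k$ applications of the Cauchy–Schwarz inequality show that a random box lies in $Z$ with probability at least $\mathbb P(Z)^{2^k}$. Therefore
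$$
\mathbb P(Z)\le\exp(-4^{-k}M)\le\exp(-h^{-1/q})
$$
for small $h$, as $M=\lfloor h^{-\eta/4}\rfloor$. The bound is uniform in the signs that were fixed, and we average over them. ∎

### 5.2 All pairs simultaneously

Let $\Omega_1,\Omega_2,\dots$ be the domains whose boundary curves have regular parametrizations by trigonometric polynomials with rational coefficients. Approximating a given boundary in $C^\infty$ and using a tubular neighborhood, one sees that every domain has the form
$$
\Omega=(\mathrm{id}+\psi)(\Omega_n),\qquad\psi\in C_0^\infty(\mathbb R^2;\mathbb R^2),\quad\sup\|D\psi\|\le\tfrac12 . \tag{5.4}
$$
Let $\mathcal D_{q,m}$ consist of the domains (5.4) with $n\le m$ and $\|\psi\|_{C^{8q^3+1}}\le m$. For each $q$, these classes increase with $m$ and exhaust all domains.

We use the theorem of Kolmogorov and Tikhomirov [15]: a bounded subset of $C^r$ on a square can be covered by $\exp(C\varepsilon^{-2/r})$ sets of diameter at most $\varepsilon$ in the supremum norm, for $0<\varepsilon<1$.

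**Lemma 5.3.** *For $0<h<1$, the class $\mathcal D_{q,m}$ can be divided into at most $\exp(Ch^{-1/(2q)})$ parts, such that any two domains $\Omega,\tilde\Omega$ in the same part satisfy*
$$
D_J(\Omega,\tilde\Omega)\le C'h^{q^2+1}.
$$
*Here $C$ depends only on $q,m$, and $C'$ depends only on $m$ and a bound for $\|J\|_{C^1}$.*

*Proof.* Put $\varepsilon=h^{q^2+1}$. Apply the quoted theorem to $(\psi,D\psi)$, with $r=8q^3$, on a square containing $\Omega_1,\dots,\Omega_m$. Since $2(q^2+1)/r\le1/(2q)$, we obtain the stated number of parts, in each of which $n$ is fixed and the $\psi$ differ by $O(\varepsilon)$ in $C^1(\overline\Omega_n)$.

Pull the Rayleigh quotients back to $\Omega_n$. Within one part, the Dirichlet integral and the $L_2$-norm change by factors $1+O(\varepsilon)$, and the convolution term changes by $O(\varepsilon)\|u\|^2$. By the min-max principle, $\lambda_j$ changes by $O(\varepsilon(1+|\lambda_j|))=O(\varepsilon j)$. ∎

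*Proof of Theorem 1.2.* Let $\mathcal X$ be $\mathcal X^N$ or $\mathcal X^N_+$. For $q>N+4$ and $m\ge1$, let $U_{q,m}$ be the set of $J\in\mathcal X$ with the following property: for some $h<1/m$, $D_J$ is bounded below by a positive constant on the $(q,h)$-separated pairs from $\mathcal D_{q,m}$. This set is open by (2.1).

To show that it is dense, it suffices to approximate a smooth compactly supported $J_0\in\mathcal X$. In the case of $\mathcal X^N_+$ we may also assume $J_0>0$ on $\{|x|\le q+1\}$. For small $h$, (4.1) holds. By (5.1), all the $J_\varsigma$ lie in $\mathcal X$, are bounded in $C^1$, and are arbitrarily close to $J_0$.

For each pair of parts in Lemma 5.3, select one $(q,h)$-separated pair of domains from them, if there is any. The probability that some selected pair has $D_{J_\varsigma}\le h^{q^2}$ is at most
$$
\exp\big(2Ch^{-1/(2q)}-h^{-1/q}\big),
$$
which is less than $1$ for small $h$. Choose $\varsigma$ outside this event. Then every $(q,h)$-separated pair from $\mathcal D_{q,m}$ satisfies
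$$
D_{J_\varsigma}\ge h^{q^2}-2C'h^{q^2+1}\ge\tfrac12h^{q^2}.
$$
Thus $J_\varsigma\in U_{q,m}$, and $U_{q,m}$ is dense.

By Baire's theorem, the intersection of all the $U_{q,m}$ is a dense $G_\delta$-set. Let $J$ belong to it, and let $\Omega,\Omega'$ be noncongruent. If both are round, then $D_J(\Omega,\Omega')>0$ by Lemma 2.1. Otherwise, Proposition 5.2 gives $q>N+4$ and $h_0>0$ such that the pair is $(q,h)$-separated for all $h<h_0$. Take $m>1/h_0$ so large that both domains lie in $\mathcal D_{q,m}$. Since $J\in U_{q,m}$, we have $D_J(\Omega,\Omega')>0$. Hence $J$ is determining. ∎

**Remark 5.4.** The number $q$ depends on the pair of domains, which is why the proof needs all derivatives of the boundary. The perturbations (5.1) are small in finitely many derivatives only, so no genericity statement is obtained in the $C^\infty$-topology of kernels. Domains with corners and higher dimensions are not covered.
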